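\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
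\DeclareMathOperator{\Ima}{Im}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\angles}[1]{\left\langle#1\right\rangle}

\title{Product inequalities and Wishart minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the conjecture of Genest, Ouimet and Richards that a joint moment of disjoint principal minors of a Wishart matrix is at least the product of the individual moments. The result holds for any number of minors, all nonnegative exponents and all real degrees of freedom for which the matrix has a density. We also determine the cases of equality. The proof rests on the Euler--Jacobi identities behind the solution of the real polarization problem, and yields along the way a product inequality for a large class of polynomials in Gaussian samples.
\end{abstract}

% ============================================================
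\section{Introduction}

Let $X$ be a $p\times p$ Wishart matrix with $\alpha$ degrees of freedom and scale matrix $\Sigma$, written $X\sim\W_p(\alpha,\Sigma)$. Fix a partition $p=p_1+\dots+p_n$, and denote by $X_{ij}$ and $\Sigma_{ij}$ the corresponding $p_i\times p_j$ blocks. Genest, Ouimet and Richards proposed the following inequality \cite{GOR1,GOR2}.

\begin{conjecture}[Wishart product inequality]\label{conj:wishart}
Let $\alpha>p-1$ be real and let $\Sigma$ be positive definite. Then, for all $\nu_1,\dots,\nu_n\geq0$,
$$
\E\prod_{i=1}^n(\det X_{ii})^{\nu_i}\geq\prod_{i=1}^n\E(\det X_{ii})^{\nu_i}.
$$
\end{conjecture}

The right-hand side is classical. In terms of the multivariate gamma function, its $i$th factor is
$$
\det(2\Sigma_{ii})^{\nu_i}\,\frac{\Gamma_{p_i}(\alpha/2+\nu_i)}{\Gamma_{p_i}(\alpha/2)}.
$$
The problem of evaluating the left-hand side goes back to Wilks \cite{Wilks}. For two minors it was solved in \cite{GOR1} by means of hypergeometric functions of a matrix argument, and this gave the conjecture for $n=2$ in a quantitative form. Inequalities for negative and mixed exponents were obtained in \cite{GOR2}. As far as we know, Conjecture~\ref{conj:wishart} has remained open for every $n\geq3$.

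We prove it in a slightly stronger form. We use the normalization
\begin{equation}\label{eq:laplace}
\E\exp\left(-\tfrac12\tr(HX)\right)=\det(I+\Sigma H)^{-\alpha/2}\qquad\text{for all positive semidefinite }H.
\end{equation}
This defines $\W_p(\alpha,\Sigma)$ for every positive semidefinite $\Sigma$, provided that $\alpha$ is a positive integer or $\alpha>p-1$. We call these values of $\alpha$ \emph{admissible}.

\begin{introtheorem}\label{main}
Let $X\sim\W_p(\alpha,\Sigma)$, where $\alpha$ is admissible and $\Sigma$ is positive semidefinite. For $i=1,\dots,n$, let $A_i$ be a positive semidefinite $p_i\times p_i$ matrix and let $\nu_i>0$. Then
\begin{equation}\label{eq:main}
\E\prod_{i=1}^n\det(A_i+X_{ii})^{\nu_i}\geq\prod_{i=1}^n\E\det(A_i+X_{ii})^{\nu_i}.
\end{equation}
\end{introtheorem}

Conjecture~\ref{conj:wishart} is the case $A_1=\dots=A_n=0$, since blocks with exponent zero can be deleted. The matrices $A_i$ are needed to run an induction on $n$. In the range of the conjecture, equality occurs only for the obvious reason.

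\begin{introtheorem}\label{equality}
In Theorem~\ref{main}, suppose that $\alpha>p-1$ and that $\Sigma$ is positive definite. Then equality holds in \eqref{eq:main} if and only if $\Sigma_{ij}=0$ for all $i\neq j$.
\end{introtheorem}

Before describing the proofs we recall where the problem comes from.

\subsection*{The Gaussian product inequality}

Conjecture~\ref{conj:wishart} was modelled on the inequality
\begin{equation}\label{eq:GPI}
\E\prod_{j=1}^n\abs{Y_j}^{a_j}\geq\prod_{j=1}^n\E\abs{Y_j}^{a_j},\qquad a_1,\dots,a_n>0,
\end{equation}
for centered Gaussian vectors $(Y_1,\dots,Y_n)$. Frenkel \cite{Frenkel} proved it when all exponents equal $2$, and observed that the case of equal even exponents would solve the real polarization problem. The general form was conjectured by Li and Wei \cite{LiWei}. Among the partial results that followed are an inequality for squares of Gaussian chaoses \cite{MNPP}, and versions for multivariate gamma laws and for traces of Wishart blocks \cite{ERR,GO}.

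The decisive idea came from the polarization side. Mart\'inez and Ortega-Moreno \cite{MOM} studied a product of real linear forms through all of its local extrema on the sphere at once. These points solve a quadratic system with no nonreal solutions, and the Euler--Jacobi theorem then produces exact identities for averages over them with \emph{positive} weights. A weighted version was given in \cite{GOP}. Ouimet and Greaves \cite{OG} combined identities of the same kind with a change of variables and Jensen's inequality to prove \eqref{eq:GPI}. The two arguments were brought together and extended in \cite{MOM2}, where an earlier Jacobian identity of Aomoto and Forrester \cite{AF} is also pointed out.

Two obstacles separate these results from Conjecture~\ref{conj:wishart}. First, the method needs products of linear forms, whereas a determinant of order at least two is irreducible. Second, when $\alpha$ is not an integer, $X$ is not the Gram matrix of a Gaussian sample, so there are no Gaussian linear forms to begin with.

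We deal with the first obstacle by looking at one sample vector at a time. Call a polynomial $Q(z_1,\dots,z_m)$ in the vectors $z_1,\dots,z_m\in\R^N$ \emph{separately quadratic} if, whenever all the vectors but one are fixed, it is a function of the remaining vector $z$ of the form
$$
z\mapsto c+\norm{Lz}^2,\qquad\text{with $c\geq0$ and $L$ linear}.
$$
Squares of multilinear forms have this property. So do the principal minors of $\sum_rz_rz_r^\T$, and so do all nonnegative linear combinations of these examples (see Lemma~\ref{lem:examples} in the Appendix). For $t>0$ put
$$
e_t(x)=\exp(-t/\sqrt{x})\quad\text{for }x>0,\qquad e_t(0)=0.
$$

\begin{introtheorem}\label{samples}
Let $z_1,\dots,z_m$ be independent centered Gaussian vectors in $\R^N$ with arbitrary covariances, and let $Q_1,\dots,Q_n$ be separately quadratic polynomials in them. Then
\begin{equation}\label{eq:samples}
\E\prod_{i=1}^nf_i(Q_i)\geq\prod_{i=1}^n\E f_i(Q_i)
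\end{equation}
whenever each $f_i$ has the form $f_i=\int_0^\infty e_t\,d\rho_i(t)$ for a $\sigma$-finite positive measure $\rho_i$ on $(0,\infty)$. In particular, each $f_i(x)$ may be $\log(1+x)$ or $x^{\nu_i}$ with $\nu_i>0$.
\end{introtheorem}

For integer $\alpha$ this contains Theorem~\ref{main}, and it also covers overlapping minors and the elementary symmetric functions of the eigenvalues of the blocks.

The second obstacle is removed by a distributional identity, Lemma~\ref{lem:split}. It lets us replace one minor, of order $q$, by a function of $q$ genuine Gaussian vectors, while the other minors depend on those vectors and on an independent Wishart matrix. That matrix has lost $q$ degrees of freedom, but it has also lost $q$ rows and columns. Hence the condition $\alpha>p-1$ is preserved and the step can be repeated. A simpler identity of the same type handles traces.

\begin{introproposition}\label{traces}
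Let $X$ be as in Theorem~\ref{main} and let $f_1,\dots,f_n$ be as in Theorem~\ref{samples}. Then
$$
\E\prod_{i=1}^nf_i(\tr X_{ii})\geq\prod_{i=1}^n\E f_i(\tr X_{ii}).
$$
\end{introproposition}

Section~\ref{sec:extrema} contains the Euler--Jacobi identities and the scalar inequality that they imply. Its results are due to \cite{MOM,OG,MOM2}; we include proofs because we need the strict form of the inequality and wish to be self-contained. Theorem~\ref{samples} is proved in Section~\ref{sec:samples}, and Theorem~\ref{main} is reduced to it in Section~\ref{sec:reduction}. Sections~\ref{sec:equality} and~\ref{sec:traces} treat Theorem~\ref{equality} and Proposition~\ref{traces}. Standard facts and routine computations are collected in the Appendix.

% ============================================================
\section{On the shifted local extrema}\label{sec:extrema}

Let $v_1,\dots,v_n$ be a basis of $\R^n$ made of unit vectors, and fix $t_1,\dots,t_n>0$. We extend the inner product bilinearly to $\C^n$ and abbreviate
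$$
x_j=\angles{v_j,x},\qquad P(x)=\prod_{j=1}^nx_j.
$$
The set $\{x\in\R^n:P(x)\neq0\}$ has $2^n$ connected components, which are open convex cones called \emph{chambers}. On this set define
$$
S(x)=\sum_{j=1}^n\frac{t_jv_j}{x_j},\qquad T(x)=x-S(x),\qquad
\mu(x)=\det\left(I+\sum_{j=1}^n\frac{t_j\,v_jv_j^\T}{x_j^2}\right)^{-1}.
$$
The matrix in the last formula is the differential of $T$. It is positive definite, so $\mu>0$. For $y\in\R^n$ let $\mathscr{E}_y=T^{-1}(y)$. When $y=0$ and all $t_j=1/n$, these are the points and the weights of \cite{MOM}.

\begin{lemma}\label{lem:diffeo}
The map $T$ sends each chamber diffeomorphically onto $\R^n$. In particular, $\mathscr{E}_y$ has exactly $2^n$ points.
\end{lemma}

\begin{proof}
On a chamber, the function
$$
x\mapsto\tfrac12\norm{x-y}^2-\sum_{j=1}^nt_j\log\abs{x_j}
$$
is strictly convex, and it tends to $+\infty$ at the boundary and at infinity. So it has exactly one critical point. Its gradient is $T(x)-y$, and therefore $T$ is a bijection from the chamber onto $\R^n$. The inverse is smooth because the differential of $T$ is invertible.
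\end{proof}

We use the Euler--Jacobi theorem in the following form; see \cite[p.~671]{GH}.

\begin{lemma}[Euler--Jacobi]\label{lem:EJ}
Let $h_1,\dots,h_n$ be polynomials on $\C^n$ of degrees $d_1,\dots,d_n$. Assume that they have exactly $d_1\cdots d_n$ common zeros and that the Jacobian determinant $\det J_h$ is nonzero at each of them. Then
$$
\sum_{h(s)=0}\frac{g(s)}{\det J_h(s)}=0
$$
for every polynomial $g$ of degree at most $d_1+\dots+d_n-n-1$.
\end{lemma}

\begin{lemma}\label{lem:identities}
For every $y\in\R^n$,
$$
\sum_{u\in\mathscr{E}_y}\frac{\mu(u)}{u_i}=0\quad\text{for all }i,
\qquad\text{and}\qquad
\sum_{u\in\mathscr{E}_y}\frac{\mu(u)}{u_iu_j}=0\quad\text{for all }i\neq j.
$$
\end{lemma}

\begin{proof}
For $s\in\C^n$ put
$$
x(s)=y+\sum_{k=1}^ns_kv_k,\qquad h_j(s)=s_j\angles{v_j,x(s)}-t_j.
$$
Each $h_j$ has degree two, since $s_j^2$ appears in it with coefficient one. Suppose that $h(s)=0$ and write $x=x(s)$. Then $x_j\neq0$ and $s_j=t_j/x_j$, so
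$$
\norm{\Ima x}^2=\sum_{j=1}^n\Ima s_j\,\Ima x_j=-\sum_{j=1}^n\frac{t_j(\Ima x_j)^2}{\abs{x_j}^2}\leq0.
$$
Thus $x$ is real and $T(x)=y$. Conversely, each $u\in\mathscr{E}_y$ gives the zero $s_j=t_j/u_j$. Hence $s\mapsto x(s)$ is a bijection from the complex zeros of $h$ onto $\mathscr{E}_y$, and there are exactly $2^n$ zeros.

At the zero corresponding to $u$ we have
$$
\frac{\partial h_j}{\partial s_k}=u_j\left(\delta_{jk}+\frac{t_j}{u_j^2}\angles{v_j,v_k}\right).
$$
The identity $\det(I+AB)=\det(I+BA)$ gives $\det J_h=P(u)/\mu(u)\neq0$. So Lemma~\ref{lem:EJ} applies to all polynomials of degree at most $n-1$. The two claims follow by taking $g(s)=\prod_{k\neq i}\angles{v_k,x(s)}$ and $g(s)=\prod_{k\neq i,j}\angles{v_k,x(s)}$.
\end{proof}

For $t>0$ let $k_t(x)=\exp(-t^2/(2x^2))$, with $k_t(0)=0$. This is a bounded continuous function on $\R$. The next statement is the central estimate of Ouimet and Greaves \cite{OG}; we use the change of variables in the form given in \cite{MOM2}.

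\begin{proposition}\label{prop:kernel}
If $g$ is a standard Gaussian variable, $t>0$ and $\sigma\geq0$, then
\begin{equation}\label{eq:onedim}
\E\,k_t(\sigma g)=e_t(\sigma^2).
\end{equation}
If $(Y_1,\dots,Y_n)$ is a centered Gaussian vector and $t_1,\dots,t_n>0$, then
\begin{equation}\label{eq:kernel}
\E\prod_{j=1}^nk_{t_j}(Y_j)\geq\prod_{j=1}^n\E\,k_{t_j}(Y_j).
\end{equation}
The inequality is strict if the covariance matrix is nonsingular and not diagonal.
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:kernel} are continuous in the covariance matrix, so we may assume that it is nonsingular. After rescaling the $t_j$ we may also assume that all the variances equal one. Then $Y_j=\angles{v_j,x}$, where $x$ has the standard Gaussian law $\gamma$ on $\R^n$ and $v_1,\dots,v_n$ is a basis of unit vectors.

Put $\tau=\sum_jt_j$. Since $\angles{x,S(x)}=\tau$, we have $\norm{T}^2=\norm{x}^2-2\tau+\norm{S}^2$. Consider the finite measure
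$$
d\omega=e^{\tau-\norm{S}^2/2}\,d\gamma=(2\pi)^{-n/2}e^{-\norm{T}^2/2}\,dx.
$$
Substituting $y=T(x)$ in each chamber gives, for $F\in L^1(\omega)$,
\begin{equation}\label{eq:change}
\int F\,d\omega=\int_{\R^n}\sum_{u\in\mathscr{E}_y}F(u)\mu(u)\,d\gamma(y).
\end{equation}
The function $\norm{S}^2$ is $\omega$-integrable. As the $v_j$ form a basis, it dominates a positive multiple of $\sum_jx_j^{-2}$. We may therefore apply \eqref{eq:change} to $\angles{T,S}=\tau-\norm{S}^2$ and to $1/(x_ix_j)$. By Lemma~\ref{lem:identities},
\begin{equation}\label{eq:two}
\int\left(\tau-\norm{S}^2\right)d\omega=0,\qquad\int\frac{d\omega}{x_ix_j}=0\quad(i\neq j).
\end{equation}

Let $K(\lambda)=\int e^{-\lambda^2\norm{S}^2/2}\,d\gamma$ for $\lambda>0$. The first identity in \eqref{eq:two}, applied to the parameters $\lambda t_1,\dots,\lambda t_n$, says that $K'(\lambda)=-\tau K(\lambda)$. Since $K(\lambda)\to1$ as $\lambda\to0$, we get $K(1)=e^{-\tau}$. So $\omega$ is a probability measure. For $n=1$ this is the identity $\E\,k_t(g)=e^{-t}$, and \eqref{eq:onedim} follows by scaling.

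Finally, set
$$
R(x)=\sum_{i<j}\frac{t_it_j\angles{v_i,v_j}}{x_ix_j},
$$
so that $\sum_jt_j^2/x_j^2=\norm{S}^2-2R$. By \eqref{eq:two} we have $\int R\,d\omega=0$, and Jensen's inequality gives
$$
\E\prod_{j=1}^nk_{t_j}(Y_j)=e^{-\tau}\int e^R\,d\omega\geq e^{-\tau}=\prod_{j=1}^n\E\,k_{t_j}(Y_j).
$$
Equality forces $R=0$ almost everywhere. The functions $1/(x_ix_j)$ with $i<j$ are linearly independent, because $x_1,\dots,x_n$ are coordinates on $\R^n$. Hence equality forces $\angles{v_i,v_j}=0$ for all $i\neq j$.
\end{proof}

% ============================================================
\section{Proof of Theorem~\ref{samples}}\label{sec:samples}

We begin with the case of a single sample vector. An auxiliary randomization turns each quadratic polynomial into a centered linear form.

\begin{lemma}\label{lem:quadratic}
Let $w_1,\dots,w_n$ be jointly Gaussian centered vectors, of any positive dimensions. Let $c_i\geq0$ and $t_i>0$. Then
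$$
\E\prod_{i=1}^ne_{t_i}\left(c_i+\norm{w_i}^2\right)\geq\prod_{i=1}^n\E\,e_{t_i}\left(c_i+\norm{w_i}^2\right).
$$
The inequality is strict if the joint covariance matrix of $(w_1,\dots,w_n)$ is nonsingular and $\E\,w_iw_j^\T\neq0$ for some $i\neq j$.
\end{lemma}

\begin{proof}
Take standard Gaussian variables $g_i$ and standard Gaussian vectors $\theta_i$ of the same dimension as $w_i$, all independent of each other and of $w=(w_1,\dots,w_n)$. Put
$$
Y_i=\sqrt{c_i}\,g_i+\angles{\theta_i,w_i}.
$$
Given $w$, the $Y_i$ are independent centered Gaussian variables with variances $c_i+\norm{w_i}^2$. So \eqref{eq:onedim} gives
$$
\E\prod_{i=1}^ne_{t_i}\left(c_i+\norm{w_i}^2\right)=\E\prod_{i=1}^nk_{t_i}(Y_i),
\qquad
\E\,e_{t_i}\left(c_i+\norm{w_i}^2\right)=\E\,k_{t_i}(Y_i).
$$
Given $\theta=(\theta_1,\dots,\theta_n)$ instead, $(Y_1,\dots,Y_n)$ is a centered Gaussian vector, and the law of $Y_i$ depends on $\theta_i$ only. By Proposition~\ref{prop:kernel},
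\begin{equation}\label{eq:theta}
\E\left[\prod_{i=1}^nk_{t_i}(Y_i)\,\middle|\,\theta\right]\geq\prod_{i=1}^n\E\left[k_{t_i}(Y_i)\mid\theta_i\right].
\end{equation}
The factors on the right are independent, so taking expectations proves the inequality.

Under the additional hypotheses, the conditional covariance of $(Y_1,\dots,Y_n)$ is nonsingular as soon as all the $\theta_i$ are nonzero. Its $(i,j)$ entry $\theta_i^\T(\E\,w_iw_j^\T)\theta_j$ is nonzero almost surely. Hence \eqref{eq:theta} is strict almost surely.
\end{proof}

We now prove Theorem~\ref{samples}. By Tonelli's theorem it suffices to take $f_i=e_{t_i}$; the powers and the logarithm are covered by Lemma~\ref{lem:integrals}. We replace the sample vectors one at a time, as in Lindeberg's proof of the central limit theorem.

For $1\leq i\leq n$ and $1\leq r\leq m$ let $z_r^i$ be a copy of $z_r$, all these vectors being independent of each other and of $z_1,\dots,z_m$. For $0\leq r\leq m$ put
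$$
H_r=\E\prod_{i=1}^ne_{t_i}\left(Q_i(z_1^i,\dots,z_r^i,z_{r+1},\dots,z_m)\right).
$$
Then $H_0$ is the left-hand side of \eqref{eq:samples}. In $H_m$ the factors are independent, so $H_m$ is the right-hand side.

Fix $r\geq1$, and condition on all the vectors except $z_r,z_r^1,\dots,z_r^n$. In its $r$th argument, the $i$th polynomial now has the form $c_i+\norm{L_iz}^2$, with $c_i$ and $L_i$ fixed. The conditional expectations of the products defining $H_{r-1}$ and $H_r$ are, respectively,
$$
\E\prod_{i=1}^ne_{t_i}\left(c_i+\norm{L_iz_r}^2\right)
\qquad\text{and}\qquad
\prod_{i=1}^n\E\,e_{t_i}\left(c_i+\norm{L_iz_r}^2\right).
$$
Lemma~\ref{lem:quadratic} with $w_i=L_iz_r$ gives $H_{r-1}\geq H_r$. Therefore $H_0\geq H_m$, and the theorem is proved. \qed

For later use we record when the first replacement is strict.

\begin{lemma}\label{lem:strict}
In Theorem~\ref{samples}, suppose that for almost every value of $(z_2,\dots,z_m)$ one can write $Q_i=c_i+\norm{L_iz_1}^2$ in such a way that the vectors $w_i=L_iz_1$ satisfy the hypotheses for strict inequality in Lemma~\ref{lem:quadratic}. Then, for all $\nu_1,\dots,\nu_n>0$,
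$$
\E\prod_{i=1}^nQ_i^{\nu_i}>\prod_{i=1}^n\E\,Q_i^{\nu_i}.
$$
\end{lemma}

\begin{proof}
We have $H_0>H_1\geq H_m$ for all $t_1,\dots,t_n>0$. Integrate against $\prod_it_i^{2\nu_i-1}\,dt_i$ and use Lemma~\ref{lem:integrals}. The integrals are finite, since polynomials in Gaussian variables have moments of all orders.
\end{proof}

% ============================================================
\section{Reduction to Gaussian samples}\label{sec:reduction}

In this section we prove Theorem~\ref{main}. If $\alpha$ is an integer, then $X$ has the law of $\sum_{r=1}^\alpha z_rz_r^\T$, where the $z_r$ are independent centered Gaussian vectors with covariance $\Sigma$. By Lemma~\ref{lem:examples} each $\det(A_i+X_{ii})$ is separately quadratic, and Theorem~\ref{samples} applies directly.

Assume from now on that $\alpha>p-1$ is real. We argue by induction on the number $n$ of blocks, the case $n=1$ being trivial. Let $n\geq2$ and write $q=p_1$. The subscript $*$ will stand for the last $p-q$ coordinates, that is, for the blocks $2,\dots,n$ together. We introduce the following random matrices, independent of each other and of $X$:
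\begin{itemize}
\item $G$ and $G'$, of size $q\times q$, with independent standard Gaussian entries;
\item $Z=(Z_1,Z_*)=(Z_1,Z_2,\dots,Z_n)$, of size $q\times p$, whose rows are independent centered Gaussian vectors with covariance $\Sigma$;
\item $W\sim\W_q(\alpha,I)$;
\item $X'\sim\W_{p-q}(\alpha-q,\Sigma_{**})$, with diagonal blocks $X'_{22},\dots,X'_{nn}$.
\end{itemize}
The last two exist because $\alpha>q-1$ and $\alpha-q>(p-q)-1$.

\begin{lemma}\label{lem:split}
The pairs
$$
\left(X_{11}^{1/2}G,\ X_{**}\right)\qquad\text{and}\qquad\left(Z_1^\T W^{1/2},\ Z_*^\T Z_*+X'\right)
$$
have the same law.
\end{lemma}

For integer $\alpha$ this has a familiar meaning. One multiplies the first $q$ columns of the sample by an independent $\alpha\times q$ Gaussian matrix, and rotates $\R^\alpha$ so that this matrix is supported on its first $q$ rows. The point of the lemma is that the conclusion survives when there is no sample to rotate. We prove it in the next subsection, and first complete the induction.

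Let $\kappa=\E\abs{\det G}^{2\nu_1}$, a positive finite constant. Given $X$, the columns of $A_1^{1/2}G'+X_{11}^{1/2}G$ are independent centered Gaussian vectors with covariance $A_1+X_{11}$. This matrix therefore has the conditional law of $(A_1+X_{11})^{1/2}G$, and
\begin{equation}\label{eq:kappa}
\kappa\det(A_1+X_{11})^{\nu_1}=\E\left[\abs{\det\left(A_1^{1/2}G'+X_{11}^{1/2}G\right)}^{2\nu_1}\,\middle|\,X\right].
\end{equation}
Define
$$
Q_1=\det\left(A_1^{1/2}G'+Z_1^\T W^{1/2}\right)^2,\qquad
Q_i=\det\left(A_i+X'_{ii}+Z_i^\T Z_i\right)\quad(2\leq i\leq n).
$$
By \eqref{eq:kappa} and Lemma~\ref{lem:split},
\begin{equation}\label{eq:transfer}
\kappa\,\E\prod_{i=1}^n\det(A_i+X_{ii})^{\nu_i}=\E\prod_{i=1}^nQ_i^{\nu_i},
\end{equation}
and likewise, one factor at a time,
\begin{equation}\label{eq:marginals}
\E\,Q_1^{\nu_1}=\kappa\,\E\det(A_1+X_{11})^{\nu_1},\qquad
\E\,Q_i^{\nu_i}=\E\det(A_i+X_{ii})^{\nu_i}\quad(i\geq2).
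\end{equation}
It remains to show that $\E\prod_iQ_i^{\nu_i}\geq\prod_i\E\,Q_i^{\nu_i}$.

Fix the values of $W$ and $X'$. Write $W^{1/2}=ODO^\T$, with $O$ orthogonal and $D=\diag(d_1,\dots,d_q)$. Then
$$
A_1^{1/2}G'+Z_1^\T W^{1/2}=\left(A_1^{1/2}G'O+(O^\T Z_1)^\T D\right)O^\T.
$$
The pair $(G'O,O^\T Z)$ has the same law as $(G',Z)$, and the matrices $Z_i^\T Z_i$ do not change when $Z$ is replaced by $O^\T Z$. So the conditional law of $(Q_1,\dots,Q_n)$ is unchanged if we replace $W^{1/2}$ by $D$.

Let $g_1,\dots,g_q$ be the columns of $G'$, and let $z_r=(z_{r,1},\dots,z_{r,n})$ be the $r$th row of $Z$, written as a column vector and split into blocks. After the replacement,
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_1&=\det\left(A_1^{1/2}g_1+d_1z_{1,1},\ \dots,\ A_1^{1/2}g_q+d_qz_{q,1}\right)^2,\\
Q_i&=\det\left(A_i+X'_{ii}+\sum_{r=1}^qz_{r,i}z_{r,i}^\T\right)\qquad(i\geq2).
\end{aligned}
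\end{equation}
The vectors $\zeta_r=(z_r,g_r)\in\R^{p+q}$, $1\leq r\leq q$, are independent centered Gaussian vectors. The polynomial $Q_1$ is the square of a multilinear form in $\zeta_1,\dots,\zeta_q$. By Lemma~\ref{lem:examples}, all of $Q_1,\dots,Q_n$ are separately quadratic in these vectors. Theorem~\ref{samples} now gives
\begin{equation}\label{eq:conditional}
\E\left[\prod_{i=1}^nQ_i^{\nu_i}\,\middle|\,W,X'\right]\geq\E\left[Q_1^{\nu_1}\mid W\right]\prod_{i=2}^n\E\left[Q_i^{\nu_i}\mid X'\right].
\end{equation}

Let $U_i\sim\W_{p_i}(q,\Sigma_{ii})$, $2\leq i\leq n$, be independent of each other and of $X'$. Since $Z_i^\T Z_i$ has the law of $U_i$, and $W$ is independent of $X'$, taking expectations in \eqref{eq:conditional} yields
\begin{equation}\label{eq:step}
\E\prod_{i=1}^nQ_i^{\nu_i}\geq\E\,Q_1^{\nu_1}\cdot\E\prod_{i=2}^n\det\left(A_i+U_i+X'_{ii}\right)^{\nu_i}.
\end{equation}
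The matrix $X'$ has $n-1$ blocks, and its number of degrees of freedom exceeds its order minus one. We condition on $U_2,\dots,U_n$ and apply the induction hypothesis to $X'$, with $A_i+U_i$ in place of $A_i$. Using the independence of the $U_i$, we obtain
\begin{equation}\label{eq:induction}
\E\prod_{i=2}^n\det\left(A_i+U_i+X'_{ii}\right)^{\nu_i}\geq\prod_{i=2}^n\E\det\left(A_i+U_i+X'_{ii}\right)^{\nu_i}=\prod_{i=2}^n\E\,Q_i^{\nu_i}.
\end{equation}
Together with \eqref{eq:transfer} and \eqref{eq:marginals}, inequalities \eqref{eq:step} and \eqref{eq:induction} prove \eqref{eq:main}.

\subsection{Proof of Lemma~\ref{lem:split}}

Both pairs have the form $(M,N)$, where $M$ is a real $q\times q$ matrix and $N$ is positive semidefinite of order $p-q$. The law of such a pair is determined by its Fourier--Laplace transform
$$
\Phi(B,H)=\E\exp\left(\mathrm{i}\tr(B^\T M)-\tfrac12\tr(HN)\right),
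$$
where $B$ ranges over the real $q\times q$ matrices and $H$ over the positive semidefinite matrices of order $p-q$. Put
$$
C=\Sigma_{11}-\Sigma_{1*}H(I+\Sigma_{**}H)^{-1}\Sigma_{*1}.
$$
This matrix is positive semidefinite by Lemma~\ref{lem:tilt}. We show that both transforms are equal to
\begin{equation}\label{eq:common}
\det(I+\Sigma_{**}H)^{-\alpha/2}\,\det(I+CBB^\T)^{-\alpha/2}.
\end{equation}

Consider the first pair. Given $X$, the variable $\tr(B^\T X_{11}^{1/2}G)$ is centered Gaussian with variance $\tr(BB^\T X_{11})$. Hence \eqref{eq:laplace} gives
$$
\Phi(B,H)=\E\exp\left(-\tfrac12\tr(BB^\T X_{11})-\tfrac12\tr(HX_{**})\right)
=\det\begin{pmatrix}I+\Sigma_{11}BB^\T&\Sigma_{1*}H\\ \Sigma_{*1}BB^\T&I+\Sigma_{**}H\end{pmatrix}^{-\alpha/2}.
$$
The Schur complement of the lower right block is $I+CBB^\T$, which proves \eqref{eq:common} in this case.

For the second pair, fix $W$ and let $b_1,\dots,b_q$ be the columns of $BW^{1/2}$. Then
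$$
\tr\left(B^\T Z_1^\T W^{1/2}\right)=\sum_{r=1}^q\angles{b_r,z_{r,1}},\qquad
\tr\left(HZ_*^\T Z_*\right)=\sum_{r=1}^q\angles{Hz_{r,*},z_{r,*}}.
$$
The rows of $Z$ are independent, so by Lemma~\ref{lem:tilt} the expectation over $Z$ equals
$$
\det(I+\Sigma_{**}H)^{-q/2}\exp\left(-\frac12\sum_{r=1}^q\angles{Cb_r,b_r}\right)
=\det(I+\Sigma_{**}H)^{-q/2}\exp\left(-\tfrac12\tr(B^\T CB\,W)\right).
$$
By \eqref{eq:laplace}, the expectation of the last exponential over $W$ is
$$
\det(I+B^\T CB)^{-\alpha/2}=\det(I+CBB^\T)^{-\alpha/2}.
$$
Finally, $X'$ contributes the factor $\det(I+\Sigma_{**}H)^{-(\alpha-q)/2}$. The product of the three factors is \eqref{eq:common}. This proves the lemma, and with it Theorem~\ref{main}. \qed

% ============================================================
\section{Proof of Theorem~\ref{equality}}\label{sec:equality}

If $\Sigma$ is block diagonal, the blocks $X_{ii}$ are independent by Lemma~\ref{lem:wishart}, and equality holds.

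Conversely, suppose that some off-diagonal block is nonzero. After relabelling the blocks, $\Sigma_{12}\neq0$. We follow the proof in Section~\ref{sec:reduction}, in which all expectations are finite. It is enough to show that \eqref{eq:conditional} is strict almost surely.

Since $\Sigma$ is positive definite and $\alpha>p-1$, the matrices $W$ and $X'$ are positive definite almost surely. Fix such values, so that all $d_r>0$. We verify the hypothesis of Lemma~\ref{lem:strict} for the polynomials \eqref{eq:Q}, viewed as functions of $\zeta_1$ with $\zeta_2,\dots,\zeta_q$ fixed.

Expanding the first determinant along its first column, we have $Q_1=w_1^2$, where
$$
w_1=\angles{\eta,\,A_1^{1/2}g_1+d_1z_{1,1}}
$$
and $\eta\in\R^q$ is the vector of cofactors of that column. When $q=1$ we take $\eta=1$. For $i\geq2$, the matrix
$$
M_i=A_i+X'_{ii}+\sum_{r=2}^qz_{r,i}z_{r,i}^\T
$$
is positive definite, and by \eqref{eq:rankone} below,
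$$
Q_i=\det M_i+\norm{w_i}^2,\qquad w_i=(\adj M_i)^{1/2}z_{1,i}.
$$

Let $a\in\R^q$ be a nonzero column of $\Sigma_{12}$. The number $\angles{\eta,a}$ is the determinant obtained by replacing the first column with $a$. The other $q-1$ columns are independent Gaussian vectors with the nonsingular covariances $A_1+d_r^2\Sigma_{11}$. Hence $\angles{\eta,a}\neq0$ almost surely. In particular $\eta\neq0$, and the covariance between $w_1$ and $w_2$, namely
$$
d_1\,\eta^\T\Sigma_{12}(\adj M_2)^{1/2},
$$
is nonzero.

Moreover, the linear map
$$
z_1\mapsto\left(d_1\angles{\eta,z_{1,1}},\,w_2,\dots,w_n\right)
$$
is onto, and $z_1$ has the nonsingular covariance $\Sigma$. So its image is a Gaussian vector with nonsingular covariance. Adding the independent term $\langle\eta,A_1^{1/2}g_1\rangle$ to the first coordinate preserves this property. Thus $(w_1,\dots,w_n)$ has nonsingular covariance, Lemma~\ref{lem:strict} applies, and \eqref{eq:conditional} is strict. \qed

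% ============================================================
\section{Proof of Proposition~\ref{traces}}\label{sec:traces}

As before, we may take $f_i=e_{t_i}$. In this section $X(a,a)$ denotes the $a$th diagonal entry of $X$, and $J_i$ the set of indices in the $i$th block. Let $g_1,\dots,g_p$ be independent standard Gaussian variables, independent of $X$, and put
$$
V_a=\sqrt{X(a,a)}\,g_a,\qquad Y_i=\sum_{a\in J_i}V_a.
$$
Given $X$, the $Y_i$ are independent centered Gaussian variables with variances $\tr X_{ii}$. By \eqref{eq:onedim}, the assertion is equivalent to
\begin{equation}\label{eq:tracegoal}
\E\prod_{i=1}^nk_{t_i}(Y_i)\geq\prod_{i=1}^n\E\,k_{t_i}(Y_i).
\end{equation}

Let $W\sim\W_p(\alpha,I)$. Let $V'$ be a vector which, given $W$, is centered Gaussian with covariance the entrywise product $\Sigma\circ W$; this matrix is positive semidefinite by the Schur product theorem. For $s\in\R^p$ and $\Lambda=\diag(s)$, formula \eqref{eq:laplace} gives
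$$
\E\,e^{\mathrm{i}\angles{s,V}}=\E\,e^{-\tr(\Lambda^2X)/2}=\det(I+\Sigma\Lambda^2)^{-\alpha/2}
$$
and
$$
\E\,e^{\mathrm{i}\angles{s,V'}}=\E\,e^{-\tr(\Lambda\Sigma\Lambda W)/2}=\det(I+\Lambda\Sigma\Lambda)^{-\alpha/2}.
$$
The two determinants agree, so we may replace $V$ by $V'$ in the definition of the $Y_i$.

Given $W$, the vector $(Y_1,\dots,Y_n)$ is then centered Gaussian, and the law of $Y_i$ depends only on the block $W_{ii}$. Proposition~\ref{prop:kernel} gives
$$
\E\left[\prod_{i=1}^nk_{t_i}(Y_i)\,\middle|\,W\right]\geq\prod_{i=1}^n\E\left[k_{t_i}(Y_i)\mid W_{ii}\right].
$$
The blocks $W_{ii}$ are independent, because the scale matrix of $W$ is the identity. Taking expectations proves \eqref{eq:tracegoal}. \qed

% ============================================================
\section{Appendix}

We gather here the elementary facts used above. The first lemma is standard; see \cite[Chapter~3]{Muirhead}. A singular scale matrix is obtained from the identity by the map $X\mapsto\Sigma^{1/2}X\Sigma^{1/2}$.

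\begin{lemma}\label{lem:wishart}
For admissible $\alpha$ and positive semidefinite $\Sigma$, there is a unique law on positive semidefinite matrices satisfying \eqref{eq:laplace}. It has moments of all orders and the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item If $\alpha$ is an integer, it is the law of $\sum_{r=1}^\alpha z_rz_r^\T$, for independent centered Gaussian vectors $z_r$ with covariance $\Sigma$.
\item If $\alpha>p-1$ and $\Sigma$ is positive definite, then $X$ is positive definite almost surely.
\item $X_{ii}\sim\W_{p_i}(\alpha,\Sigma_{ii})$. If $\Sigma$ is block diagonal, then $X_{11},\dots,X_{nn}$ are independent.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:examples}
The following polynomials in $z_1,\dots,z_m\in\R^N$ are separately quadratic:
\begin{enumerate}[label=$(\alph*)$]
\item the square of a multilinear form;
\item $\det\left(A+\sum_rBz_rz_r^\T B^\T\right)$, for a $k\times N$ matrix $B$ and a positive semidefinite $k\times k$ matrix $A$;
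\item any linear combination of separately quadratic polynomials with nonnegative coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts $(a)$ and $(c)$ are immediate. For $(b)$, use
\begin{equation}\label{eq:rankone}
\det(M+ww^\T)=\det M+\angles{(\adj M)w,w}.
\end{equation}
If $M$ is positive semidefinite, then $\det M\geq0$ and the adjugate $\adj M$ is positive semidefinite. If $M$ is positive definite, so is $\adj M$.
\end{proof}

\begin{lemma}\label{lem:integrals}
For $x\geq0$ and $\nu>0$,
$$
x^\nu=\frac1{\Gamma(2\nu)}\int_0^\infty e_t(x)\,t^{2\nu-1}\,dt,\qquad
\log(1+x)=\int_0^\infty e_t(x)\,\frac{2(1-\cos t)}{t}\,dt.
$$
\end{lemma}

\begin{proof}
Both formulas are trivial for $x=0$. For $x>0$ put $u=x^{-1/2}$, so that $e_t(x)=e^{-ut}$. The first formula is the gamma integral. In the second, both sides tend to zero as $u\to\infty$, and both have derivative $2u/(1+u^2)-2/u$ with respect to $u$.
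\end{proof}

\begin{lemma}\label{lem:tilt}
Let $z=(z_1,z_*)$ be a centered Gaussian vector with covariance $\Sigma$, and let $H$ be positive semidefinite. Then
$$
C=\Sigma_{11}-\Sigma_{1*}H(I+\Sigma_{**}H)^{-1}\Sigma_{*1}
$$
is positive semidefinite, and for every real vector $b$,
$$
\E\exp\left(\mathrm{i}\angles{b,z_1}-\tfrac12\angles{Hz_*,z_*}\right)=\det(I+\Sigma_{**}H)^{-1/2}\exp\left(-\tfrac12\angles{Cb,b}\right).
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $\Sigma$ is nonsingular. Put $\widetilde H=\diag(0,H)$. Multiplying the density of $z$ by $\exp(-\tfrac12\langle\widetilde Hz,z\rangle)$ gives
$$
\det(I+\Sigma\widetilde H)^{-1/2}=\det(I+\Sigma_{**}H)^{-1/2}
$$
times the centered Gaussian density with covariance
$$
(\Sigma^{-1}+\widetilde H)^{-1}=\Sigma-\Sigma\widetilde H(I+\Sigma\widetilde H)^{-1}\Sigma.
$$
The upper left block of this positive definite matrix is $C$, and the formula follows.
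\end{proof}

% ============================================================
\end{document}
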